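\documentclass[1p]{elsarticle}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newproof{pf}{Proof}

\begin{document}

\title{The irregularity strength of dense graphs -- a short proof of the
asymptotically optimal minimum degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irregularity strength $s(G)$ of a graph $G$ is the smallest $K$ for which the
edges of $G$ can be weighted with $1,2,\ldots,K$ so that no two vertices have the
same weighted degree. Answering asymptotically questions of Faudree, Jacobson, Kinch
and Lehel, Przyby{\l}o proved that for each fixed $K\geq 3$, minimum degree
$n/(K-1)+O(n^{5/6}\ln^{1/6}n)$ forces $s(G)\leq K$ in graphs of order $n$. We give a
short proof of this theorem, consisting of one random weighting and one greedy pass
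through the vertices. It also reduces the error term to $100\,n^{3/4}\ln^{1/4}n$, for
all $K\geq 3$ and $n\geq 2$.
\end{abstract}

\maketitle

\section{Irregular weightings of graphs}

A simple graph on two or more vertices always has two vertices of equal degree, but
this repetition can usually be removed by putting weights on the edges. For a graph
$G=(V,E)$ and a weighting $\omega:E\to\{1,2,\ldots,K\}$, the \emph{sum} at a vertex
$v$ is the total weight of the edges incident with $v$. Chartrand et
al.~\cite{Chartrand} introduced the \emph{irregularity strength} $s(G)$, the smallest
$K$ for which some such weighting makes all sums different (with $s(G)=\infty$ if there
is no such $K$).

In a $d$-regular graph of order $n$ all sums lie between $d$ and $Kd$, and therefore
\begin{equation}\label{Lower}
s(G)\geq \frac{n-1}{d}+1.
\end{equation}
Faudree and Lehel~\cite{FaudreeLehel} conjectured that for $d\geq 2$ this is the right
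value up to an additive constant. Upper bounds in terms of $n$ and the minimum degree
$\delta$ were obtained, among others, by Frieze, Gould, Karo\'nski and
Pfender~\cite{Frieze}, by Cuckler and Lazebnik~\cite{CucklerLazebnik}, and by
Kalkowski, Karo\'nski and Pfender~\cite{KKP}, whose bound is $6\lceil n/\delta\rceil$.
Przyby{\l}o and Wei~\cite{PWLong,PWShort} then confirmed the conjecture
asymptotically. In~\cite{PWLong} they also showed that for each fixed $\beta>0.8$ one
has $s(G)\leq n/\delta+O(1)$ whenever $\delta\geq n^{\beta}$.

\section{Graphs of linear minimum degree}

When $\delta$ is proportional to $n$, the irregularity strength is itself bounded, so
an additive constant can no longer be neglected. Several questions about this range
were raised by Faudree, Jacobson, Kinch and Lehel~\cite{FJKL} and appear as
Problems~26, 29 and~31 in the survey~\cite{Lehel}. They may be summarised as follows.

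\begin{problem}\label{MainProblem}
Given $K\geq 3$, which minimum degree guarantees $s(G)\leq K$ for all graphs $G$ of
large order $n$?
\end{problem}

For $K=3$ it was shown in~\cite{FJKL} that $\delta\geq n-\sqrt{n/18}$ is enough. In the
other direction, for every even $d\geq 2$ there are $d$-regular graphs of order
$n=(K-1)d+2$, and these have $s(G)>K$ by~\eqref{Lower}. Przyby{\l}o proved that such
examples determine the answer asymptotically.

\begin{theorem}[Przyby{\l}o~\cite{PrzybyloDense}]\label{OldTheorem}
To each integer $K\geq 3$ there corresponds a constant $C$ with the following property:
if $G$ has order $n\geq 2$ and minimum degree
$\delta\geq\bigl(\frac{1}{K-1}+C(\frac{\ln n}{n})^{1/6}\bigr)n$, then $s(G)\leq K$.
\end{theorem}

We give a simpler proof, which yields somewhat more.

\begin{theorem}\label{MainTheorem}
Let $K\geq 3$ be an integer. If $G$ has order $n\geq 2$ and minimum degree
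\begin{equation}\label{DeltaMain}
\delta\geq\left(\frac{1}{K-1}+100\left(\frac{\ln n}{n}\right)^{1/4}\right)n,
\end{equation}
then $s(G)\leq K$.
\end{theorem}

Since $\ln n<n$, Theorem~\ref{OldTheorem} follows, with $C=100$ for every $K$.

The ingredients of the proof have earlier sources. Weighting an edge $uv$ according to
whether $X_u+X_v\geq 1$, for independent uniform variables $X_v$, goes back
to~\cite{Frieze}. Correcting the resulting sums along edges that lead to a small random
set is the scheme of~\cite{PWShort,PrzybyloDense}. Montgomery, Pokrovskiy and
Sudakov~\cite{MPS}, working on irregular subgraphs, distribute such edges among the
vertices by a random orientation, as we do. Letting a sum float within a reserved pair
of values is the device of Kalkowski's algorithm~\cite{Kalkowski,KKP}, which is also
used in~\cite{PrzybyloDense}. Our contribution is to combine that device with the
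counting argument familiar from linear probing and parking
functions~\cite{KonheimWeiss,Knuth}. As a result, a single rule corrects all the
vertices, where~\cite{PrzybyloDense} needs two different procedures and further
estimates to keep them from interfering.

\section{Notation and a concentration inequality}

We write $d(v)$ for the degree of $v$ in $G$. An edge oriented from $v$ to $u$ has
\emph{tail} $v$ and \emph{head} $u$. The only external result we need is the following.

\begin{theorem}[Hoeffding's inequality~\cite{Hoeffding}]\label{HoeffdingTh}
Let $Z$ be a sum of at most $n$ independent random variables, each taking values in an
interval of length $k$. Then for every $r>0$,
$$\mathbf{Pr}\left(|Z-\mathbf{E}Z|\geq r\right)\leq 2e^{-2r^2/(nk^2)}.$$
\end{theorem}

\section{Proof of Theorem~\ref{MainTheorem}}

\subsection{Outline}

A random weighting first spreads the sums so that no long interval of integers is
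overloaded. Each vertex then moves its sum, in unit steps, until it finds a free value.
For this it uses its outgoing edges into a small set $S$. Every vertex of $S$ is given
two consecutive values instead of one, so it can tolerate a unit change on any such
edge in one of the two directions. Hence a moving vertex may be unable to choose
whether it goes up or down. This does no harm: in either case it passes only over
occupied values, so a long block of occupied values could arise only from an interval
that was overloaded at the start.

\subsection{The random weighting}

Let $G=(V,E)$ satisfy~\eqref{DeltaMain}, and put
$$\varepsilon:=\left(\frac{\ln n}{n}\right)^{1/4},\qquad
k:=\min\left\{K-1,\left\lfloor\frac{1}{24\varepsilon}\right\rfloor\right\},\qquad
p:=6k\varepsilon,\qquad r:=2k\sqrt{n\ln n}.$$
(For fixed $K$ and large $n$ we simply have $k=K-1$.) As $\delta<n$, we have
$\varepsilon<1/100$, so $1/(24\varepsilon)>4$ and
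$\lfloor 1/(24\varepsilon)\rfloor\geq 1/(30\varepsilon)$. Hence
$2\leq k<1/\varepsilon<n$ and $\delta\geq(1/k+60\varepsilon)n$. It follows that
\begin{equation}\label{Parameters}
p\leq\frac14,\qquad k\delta\geq(1+10p)n,\qquad 3r=p\varepsilon n.
\end{equation}

Given an orientation of $G$ and a set $S\subseteq V$, call an edge \emph{flexible} if
its head is in $S$. Set $c(v):=2$ for $v\in S$ and $c(v):=1$ for $v\notin S$.

\begin{claim}\label{RandomClaim}
There exist an orientation of $G$, a set $S\subseteq V$ and a weighting
$\omega_0:E\to\{1,2,k+1\}$, with sums $\sigma_0$, such that:
\begin{enumerate}
\item[$(A)$] all flexible edges have weight $2$, and every vertex is the tail of at
least $2\varepsilon n$ of them;
\item[$(B)$] every finite set $J$ of more than $\varepsilon n$ consecutive integers
satisfies
$$\sum_{v:\,\sigma_0(v)\in J}c(v)<|J|.$$
\end{enumerate}
\end{claim}

\begin{pf}
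Make the following choices independently. Orient each edge by a fair coin, put each
vertex into $S$ with probability $p$, and give each vertex $v$ a number $X_v$ uniform in
$[0,1]$. Define
$$\omega_0(uv):=\begin{cases}
2 & \text{if $uv$ is flexible},\\
k+1 & \text{if $uv$ is not flexible and $X_u+X_v\geq 1$},\\
1 & \text{otherwise}.
\end{cases}$$
All the sums $\sigma_0(v)$ lie in $[1,n^2]$.

The \emph{label} of $v$ consists of $X_v$ and $c(v)$. Conditioned on the label of $v$,
the weights of the edges at $v$ are independent. Each of these edges is non-flexible
with probability $q_v$, where $q_v=1-p/2$ if $v\notin S$ and $q_v=(1-p)/2$ if
$v\in S$. A non-flexible edge at $v$ has weight $k+1$ with probability $X_v$. The
conditional expectation of $\sigma_0(v)$ is therefore
$$\mu_v:=d(v)\,(2-q_v+kq_vX_v),$$
which depends on the label of $v$ alone.

Given $c(v)$, the variable $\mu_v$ is uniform on an interval of length
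$kq_vd(v)\geq(1-p)k\delta/c(v)$. For a real interval $I$ of length $\ell$, let
$Z_I:=\sum_{v:\,\mu_v\in I}c(v)$. Then, by~\eqref{Parameters},
\begin{equation}\label{Density}
\mathbf{E}Z_I\leq\sum_{v\in V}\frac{\mathbf{E}(c(v)^2)\,\ell}{(1-p)k\delta}
\leq\frac{(1+3p)\,\ell}{(1-p)(1+10p)}\leq(1-p)\ell,
\end{equation}
where the last step holds because $(1-p)^2(1+10p)\geq 1+8p-20p^2\geq 1+3p$ for
$p\leq 1/4$.

Let $f(v)$ be the number of flexible edges with tail $v$. It is binomial with mean
$pd(v)/2\geq pn/(2k)=3\varepsilon n$. Consider the inequalities
\begin{align}
f(v)&\geq 3\varepsilon n-r && \text{for } v\in V,\label{Ev1}\\
|\sigma_0(v)-\mu_v|&\leq r && \text{for } v\in V,\label{Ev2}\\
Z_{[a-r,\,b+r]}&\leq(1-p)(b-a+2r)+r && \text{for integers } 1\leq a\leq b\leq n^2.
\label{Ev3}
\end{align}
Each concerns a sum of at most $n$ independent variables with values in an interval of
length $k$; in~\eqref{Ev2} this is so after conditioning on the label of $v$. By
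Theorem~\ref{HoeffdingTh}, together with~\eqref{Density} in the case of~\eqref{Ev3},
each of them fails with probability at most $2e^{-2r^2/(nk^2)}=2n^{-8}$. There are at
most $2n+n^4$ of them, so we can fix an outcome in which they all hold.

Since $r\leq\varepsilon n$, \eqref{Ev1} gives $(A)$. For $(B)$, we may assume that $J$
meets $[1,n^2]$, say in $\{a,\ldots,b\}$. If $\sigma_0(v)\in J$, then
$\mu_v\in[a-r,b+r]$ by~\eqref{Ev2}. Thus~\eqref{Ev3} and~\eqref{Parameters} give
$$\sum_{v:\,\sigma_0(v)\in J}c(v)\leq(1-p)|J|+3r=|J|-p\,(|J|-\varepsilon n)<|J|.$$
\qed
\end{pf}

\subsection{Making the sums distinct}

We start from the weighting of Claim~\ref{RandomClaim} and modify it, writing
$\sigma(v)$ for the current sum at $v$. By a \emph{pair} we mean a set $\{2j,2j+1\}$
with $j\in\mathbb{Z}$. The \emph{slot} of $v$ is $\{\sigma(v)\}$ if $v\notin S$, and the
pair containing $\sigma(v)$ if $v\in S$. It thus has $c(v)$ elements.

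We process the vertices one at a time, beginning with all those in $S$. Processing $v$
will alter only flexible edges with tail $v$, and will change no slot except that of
$v$. Call an integer \emph{taken} if it belongs to the slot of a processed vertex. A
\emph{run} is a maximal set of consecutive taken integers. We maintain the following
property, which is vacuous at the start.
\begin{enumerate}
\item[$(*)$] The slots of the processed vertices are pairwise disjoint, and the slot of
each processed vertex $u$ lies in a run containing $\sigma_0(u)$.
\end{enumerate}
While $(*)$ holds, every run $J$ is a union of slots of vertices $u$ with
$\sigma_0(u)\in J$, so $|J|\leq\sum_{u:\,\sigma_0(u)\in J}c(u)$. By $(B)$, therefore,
\begin{equation}\label{ShortRuns}
\text{no run has more than $\varepsilon n$ elements.}
\end{equation}

Let $v$ be the next vertex. Each flexible edge $vu$ with tail $v$ still has weight $2$,
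and it offers one \emph{move}: add $1$ to its weight if $\sigma(u)$ is even, and
subtract $1$ if $\sigma(u)$ is odd. As $u\in S$, the move preserves the slot of $u$.
Different edges have different heads, so the moves do not affect one another. By $(A)$,
at least $\varepsilon n$ of them have the same sign. Perform these one by one, and stop
as soon as $\sigma(v)$ is not taken (possibly before the first move). This moment does
come, for otherwise $\sigma(v)$ would visit more than $\varepsilon n$ consecutive taken
integers, contrary to~\eqref{ShortRuns}. Now declare $v$ processed.

We check that $(*)$ still holds. The new slot of $v$ is disjoint from the slots of the
earlier vertices. This is clear if $v\notin S$. If $v\in S$, then all the earlier slots
are pairs, and none of them contains $\sigma(v)$. Next, every value that $\sigma(v)$
visited during this step is now taken, so the new slot lies in the same run as the value
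from which the step began. The slot of $v$ had not changed before this step, so that
value is $\sigma_0(v)$ if $v\notin S$. If $v\in S$, it lies in the same pair as
$\sigma_0(v)$, and this whole pair is taken, because the taken integers still form a
union of pairs. In both cases the run contains $\sigma_0(v)$. For the earlier vertices
$(*)$ persists, since their slots are unchanged and runs can only grow.

Once all vertices are processed, their sums lie in pairwise disjoint slots and so are
distinct. Each flexible edge was altered at most once and has weight $1$, $2$ or $3$,
while every other edge has weight $1$ or $k+1$. Since $3\leq k+1\leq K$, we conclude
that $s(G)\leq K$.
\qed

\section{Final remarks}

The proof in~\cite{PrzybyloDense} establishes six families of probabilistic estimates.
It then shifts the sums outside $S$ between intervals of a fixed partition, keeping two
residue classes free, and finally runs a second algorithm inside $S$, based on an
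Eulerian orientation and on a count of potential conflicts. Above, the sums in $S$ never
drift out of their slots, and the parking argument behind~\eqref{ShortRuns} works in
both directions. This is why the partition, the residue classes, the separate estimates
for $S$ and the second algorithm can all be dropped.

Because $K$ need not be fixed in Theorem~\ref{MainTheorem}, we may take
$K=\lceil n/\delta\rceil+2$. Then $\delta-n/(K-1)\geq\delta^2/(n+\delta)\geq
\delta^2/(2n)$, and so for $n\geq 2$,
$$s(G)\leq\left\lceil\frac{n}{\delta}\right\rceil+2
\qquad\text{whenever}\qquad \delta\geq 15\,n^{7/8}\ln^{1/8}n.$$
This range is narrower than the one in~\cite{PWLong}, but the additive constant is
small and explicit.

The exponent $1/4$ in~\eqref{DeltaMain} has a simple origin. For fixed $K$, a vertex can
travel a distance of order $pn$, a proportion of order $p$ of the values it may visit is
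spare, and these roughly $p^2n$ spare values have to absorb random errors of order
$\sqrt{n\ln n}$. We do not claim that this exponent is optimal. The examples coming
from~\eqref{Lower} leave open the possibility that the answer to
Problem~\ref{MainProblem} is $n/(K-1)+O(1)$.

\end{document}
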